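\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{nrmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\eh}{eh}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\frU}{\mathfrak{U}}
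\newcommand{\frS}{\mathfrak{S}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Ranexp}{\RR_{\mathrm{an},\exp}}
\newcommand{\Rstar}{\RR_{\mathrm{an}^*,\exp}}
\newcommand{\into}{\longrightarrow}
\newcommand{\set}[1]{\left\{#1\right\}}
\numberwithin{equation}{section}

\title{Sharp continuation domains for $\log$-$\exp$-analytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaiser and Speissegger measured the domain of continuation of a germ at $+\infty$ definable in $\Ranexp$ by an integer. We locate the boundary of this domain up to a term of lower order. From the monomials of the germ we read off two germs $\chi\prec\gamma$ such that the continuation exists and has a limit on a domain $\re(\gamma-o(\chi))>0$, while on $\re(\gamma+\epsilon\chi)>0$ any meromorphic continuation omits at most two values. We obtain the domain of injectivity with the same precision. We show that the error $o(\chi)$ cannot be improved, and that a largest definable domain need not exist. We also determine exactly the definable real domains on which the continuation is definable. The continuation and definability theorems hold for $\Rstar$ as well.
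\end{abstract}

\maketitle

\section*{Introduction}

A unary function definable in the o-minimal structure $\Ranexp$, see van den Dries and Miller \cite{DM} and van den Dries, Macintyre and Marker \cite{DMM}, is analytic near $+\infty$. How far its germ extends into the complex domain matters for integer-valued definable functions, see Wilkie \cite{W} and Bhardwaj et al.\ \cite{BMRW}, and for the construction of Hardy fields related to Dulac's problem, see Galal, Kaiser and Speissegger \cite{GKS}.

Wilkie \cite{W} continues germs with polynomially bounded or subexponential monomials to sectors or half-planes. The result for arbitrary germs is the Continuation Theorem of Kaiser and Speissegger \cite{KS}, surveyed in Speissegger \cite{Sp}. They assign to domains in the Riemann surface $\LL$ of the logarithm an integer, the \textit{angular level}. They prove that an infinitely increasing germ $f$ has an injective, \textbf{half-bounded} continuation (that is, the continuation or its reciprocal is bounded) on some domain of angular level $\max\{0,\eh(f)\}-1$, where $\eh(f)$ is the exponential height of $f$, and that this integer is optimal. For the larger structure $\Rstar$ of van den Dries and Speissegger \cite{DS98,DS00}, which defines the Riemann zeta function on $(1,\infty)$, Padgett and Speissegger \cite{PS} continue the generating functions. We know of no continuation theorem for all germs of that structure.

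\begin{rmk}
All sectors have angular level $0$, whatever their opening. So angular level does not distinguish between $e^{-\sqrt x}$, $e^{-x}$, $xe^{-x}$ and $e^{-x^2}$, although these germs are bounded on very different domains.
\end{rmk}

Our aim is to find the domain itself, in both structures. We use the domains $H_g=\{\re g>0\}$, where $g$ is purely infinite up to a constant. The monomials of $f$ determine a \textit{critical pair} $(\gamma,\chi)$, with $\chi=o(\gamma)$, and the boundary we seek is that of $H_{\gamma+o(\chi)}$. This is Theorem \ref{max_thm}, whose maximality statement is of Picard type and needs no boundedness hypothesis. The Sharp Continuation Theorem \ref{sharp_thm} does the same for injective continuations of infinitely increasing germs.

One would like to remove the term $o(\chi)$ and exhibit a largest definable domain. Theorem \ref{margin_thm} shows that this is impossible: such a domain need not exist, and the monomials do not determine what happens inside the margin. For \textit{definable} continuations no margin is needed, and Theorem \ref{def_thm} gives a necessary and sufficient condition. It also corrects the Definability Theorem in the arXiv version of \cite{KS}; see Remark \ref{correction}.

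Our proofs do not use the Continuation Theorem of \cite{KS}, but several ideas come from earlier work. The description of germs as convergent series follows \cite[Section 2]{KS} and Rolin, Servi and Speissegger \cite{RSS}. Taking an exponent as the new variable, and comparing monomials on domains close to half-planes, are done in \cite{GKS}. The use of the Phragm\'en--Lindel\"of principle is Ilyashenko's \cite[Section 24]{IY}, and it also gives maximality in \cite{KS}. Proposition \ref{strip_prop} is an analytic relative of the formal Taylor expansions of Bagayoko and Mantova \cite{BM}. Non-definability is detected by an unbounded argument, as in \cite{KS,PS}.

Section \ref{statements} contains the statements, and Section \ref{series} describes the germs as series. In Sections \ref{strips} and \ref{halfplanes} we continue germs to strips and half-planes. The four theorems are proved, in order, in Sections \ref{bounded}--\ref{definable}.

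\section{The main statements and the idea of their proof}
\label{statements}

Throughout, $\R$ is either $\Ranexp$ or $\Rstar$, and ``definable'' means definable in $\R$. We let $\H$ be the Hardy field of definable germs at $+\infty$, and $\I$ the set of \textbf{infinitely increasing} germs, those with limit $+\infty$. We write $f\prec g$, $f\preceq g$ and $f\sim g$ for $f=o(g)$, $f=O(g)$ and $f/g\to1$, and $f\asymp g$ for $f\preceq g\preceq f$. The $N$th iterate of $\log$ is $\ell_N$.

As we recall in Section \ref{series}, every $f\in\H$ is in a unique way a convergent series
$$f=\sum_\psi c_\psi e^{-\psi},\qquad c_\psi\in\RR,$$
where $\psi$ ranges over the vector space $\U$ of \textbf{purely infinite} germs, those all of whose monomials tend to $+\infty$. The \textbf{monomials} of $f$ are the $e^{-\psi}$ with $c_\psi\ne0$, and $\lm(f)$ is the largest of them. The set
$$E(f):=\set{\psi\ne0:\ c_\psi\ne0}$$
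of \textbf{exponents} of $f$ is well ordered and spans a space of finite dimension. The \textbf{rate} of $f$ is
$$\omega(f):=\max\set{\lm(\psi):\ \psi\in E(f)},$$
with $\omega(f):=0$ for constant $f$. For instance, $\omega(x+e^{-x})=x$ and $\omega(x^2)=\log x$. In the terminology of \cite{KS}, $\eh(f)=\level(\omega(f))+1$.

A \textbf{coordinate} is a germ $g\in(\U+\RR)\cap\I$. For $R>0$ we set
$$\Pi(R):=\set{w\in\CC:\ \re w>0,\ |w|>R}.$$
A \textbf{continuation of $f$ to $H_g$} is a continuation of $f\circ g^{-1}$ to $\Pi(R)$, for some $R$. It is holomorphic unless we say otherwise, and limits on $H_g$ are taken as $|w|\to\infty$.

These half-planes can be drawn in $\LL=\{(r,\theta):\ r>0,\ \theta\in\RR\}$, whose complex structure is given by $\Log(r,\theta):=\log r+i\theta$. Following \cite{KS}, the \textbf{definable real domains} are the germs, as $r\to\infty$, of the sets
$$\frU_h:=\set{(r,\theta):\ |\theta|<h(r)},\qquad h\in\H^{>0}\cup\{+\infty\}.$$
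They are linearly ordered by inclusion. By Proposition \ref{real_prop}, each $H_g$ is either a definable real domain or contains all of $\{r>a\}$, for some $a$. For example, $H_{x^\rho}$ is the sector $|\arg z|<\pi/(2\rho)$, $H_{e^x}$ is the half-strip $|\im z|<\pi/2$, and $H_{x+c\log x}$ is given by $\re z>-c\log|z|$. For $g\succeq\log x$ and $0<\theta\le2$, the sector $|\arg w|<\theta$ corresponds in the same way to a domain $\frS_g(\theta)\subseteq\LL$.

\begin{df}
Let $E\subseteq\U^{>0}$, and let $\gamma,\chi\in\U^{>0}$ with $\chi\prec\gamma$. The pair $(\gamma,\chi)$ \textbf{controls} $E$ if every $\psi\in E$ has the form
$$\psi=a\gamma+b\chi+o(\chi)\qquad\text{with real } a,b\ge0.$$
It is \textbf{critical} for $E$ if, in addition, the infimum of $b/a$ over the $\psi\in E$ with $a>0$ is $0$.
\end{df}

The exponents of finitely many bounded germs, not all constant, always have a critical pair (Lemma \ref{pair_lemma}). It is found as follows. Let $\omega$ and $\chi$ be positive elements of the span of $E$ of the largest and the second largest order of growth. (If the span is a line, any $\chi\in\U^{>0}$ with $\chi\prec\omega$ will do.) Write each $\psi\in E$ as $a\omega+b\chi+o(\chi)$, and set $\gamma:=\omega+(\inf_{a>0} b/a)\chi$.

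\begin{thm}[Maximal Continuation]
\label{max_thm}
Let $f\in\H$ be nonconstant. Let $(\gamma,\chi)$ be critical for $E(f)$ if $f$ is bounded, and for $E(1/f)$ otherwise.
\begin{enumerate}
\item There is $\eta\in\U^{>0}$ with $\eta\prec\chi$ such that $f$ has a meromorphic continuation to $H_{\gamma-\eta}$ with limit $f(+\infty)\in\RR\cup\{\infty\}$. It is holomorphic if $f$ is bounded.
\item Let $\epsilon>0$. Any meromorphic continuation of $f$ to $H_{\gamma+\epsilon\chi}$ takes every value in $\CC\cup\{\infty\}$, with at most two exceptions, at arbitrarily large points. In particular, it is not half-bounded.
\end{enumerate}
\end{thm}

Here $\gamma\asymp\omega(f)$. So $f$ has a half-bounded meromorphic continuation to $H_g$ if $g\succ\omega(f)$, and has none if $g\prec\omega(f)$.

Injectivity is governed by a second germ. For $f\in\I$ we set
$$f^\sharp:=\frac{d\log f}{d\log\lm(f)}-1,$$
which tends to $0$. A map $\f:\Pi(R)\into\LL$ is \textbf{angle-positive} if $\arg\f(w)$ always has the sign of $\arg w$.

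\begin{thm}[Sharp Continuation]
\label{sharp_thm}
Let $f\in\I$, and let $(\gamma,\chi)$ be critical for $E(1/f)\cup E(f^\sharp)$. Then $\gamma\asymp\omega(f)$, and the following hold.
\begin{enumerate}
\item There is $\eta\in\U^{>0}$ with $\eta\prec\chi$ such that, for $g:=\gamma-\eta$ and for every coordinate $g$ with $H_g\subseteq H_{\gamma-\eta}$, the germ $f$ has an injective, angle-positive continuation $\f:H_g\into\LL$ with $|\f|\to\infty$.
\item Set $g^*:=\lm(g\circ f^{-1})$. For $0<\theta\le\pi/2$ and small $\epsilon>0$, the image under $\f$ of the sector $|\arg w|<\theta$ lies between $\frS_{g^*}(\theta-\epsilon)$ and $\frS_{g^*}(\theta+\epsilon)$, outside a compact subset of $\LL$.
\item For no $\epsilon>0$ does $f$ have an injective, half-bounded continuation $H_{\gamma+\epsilon\chi}\into\LL$.
\end{enumerate}
\end{thm}

\begin{expl}
Let $f=\log x+e^{-x}$. Then $(x+\ell_2,\ell_2)$ is critical for $E(1/f)$, so $f$ is half-bounded up to the curve $\re z\sim-\log\log|z|$. The pair $(x-\log x,\log x)$ is critical for $E(1/f)\cup E(f^\sharp)$, so injectivity stops earlier, at $\re z\sim\log|z|$. All these domains have angular level $0$.
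\end{expl}

The margin in these theorems is the true one. For $s\in\I$ with $s\prec x$, let $D_s$ be the definable real domain $\re z>-s(|z|)$.

\begin{thm}[Optimality]
\label{margin_thm}
There are bounded germs $f_1,f_2,f_3$ definable in $\Ranexp$, each with critical pair $(x,\log x)$, such that:
\begin{enumerate}
\item $f_1$ has no holomorphic continuation to any $D_s$;
\item $f_2$ has the same monomials as $f_1$, and it has a bounded continuation to $D_s$ if and only if $s\prec\log x$;
\item $f_3$ has a bounded continuation to $D_s$ whenever $s\prec\log x$, but its series diverges at every point with $\re z<0$.
\end{enumerate}
In particular, there is no largest definable real domain on which $f_2$ has a bounded continuation.
\end{thm}

\begin{thm}[Definability]
\label{def_thm}
Let $f\in\H$ be nonconstant, $\omega:=\omega(f)$ and $h\in\H^{>0}\cup\{+\infty\}$. The following are equivalent:
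\begin{enumerate}
\item $f$ has a definable continuation $\frU_h\into\CC$;
\item $f$ has a continuation $\frU_h\into\CC$ definable in some o-minimal expansion of $\R$;
\item $\omega\preceq\log\log x$ or $h\preceq 1/(x\omega')$.
\end{enumerate}
\end{thm}

For constant $h$, condition (3) reads $\omega(f)\preceq\log x$. This describes the field $\R_{\mathrm{poly}}$ of \cite[Theorem 1.11]{W}.

The idea behind the proofs is to use $t=\log g$ as the variable. This turns $H_g$ into a half-strip of fixed width, where local estimates suffice. A purely infinite germ $\psi\preceq g$ has rate at most $\log g$, and such germs continue to half-strips of any width. So all exponents of $f$ continue beyond $H_\gamma$, and it remains to see where their real parts are large.

\section{The Hardy field as a field of convergent series}
\label{series}

If $\R=\Ranexp$, let $\A$ be the class of convergent real power series. If $\R=\Rstar$, let $\A$ be the class of convergent generalized power series. These are the series $F=\sum c_\alpha X^\alpha$ whose support lies in a product of finitely many well-ordered subsets of $[0,\infty)$, and for which $\sum|c_\alpha|r^\alpha<\infty$ for some polyradius $r$.

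We use the following standard properties \cite[Sections 4--6]{DS98}. The class $\A$ is closed under ring operations, subseries, exact division by monomials and the operators $X_i\partial/\partial X_i$. Series without constant term may be substituted for variables that occur with integer exponents only. In the product order, every infinite sequence in $\supp F$ has a nondecreasing subsequence.

The \textbf{primitives} of $\R$ are the restricted analytic functions and the functions on $[0,1]^k$ given by series in $\A$ converging at a polyradius greater than $1$, extended by $0$.

\begin{fact}
\label{terms}
Every germ in $\H$ is obtained from $x$ and real constants by finitely many applications of the field operations, $\exp$, $\log$ and the primitives.
\end{fact}

For $\Ranexp$ this is \cite[Corollary 4.7]{DMM}. For $\Rstar$ see \cite[Section 4]{RSS}, which rests on \cite[Theorem B]{DS00} and \cite{RS}.

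Let $Q\subseteq\H$ be a real vector space whose nonzero elements are unbounded. We let $\K(Q)\subseteq\H$ be the ring of all germs
\begin{equation}
\label{rep}
f=e^{\phi}F(e^{-\psi_1},\dots,e^{-\psi_k}),\qquad F\in\A,\ \phi\in Q,\ \psi_i\in Q^{>0}.
\end{equation}
The germs $\alpha\cdot\psi:=\sum\alpha_i\psi_i$, for $\alpha\in\supp F$, form a well-ordered set, and each arises from finitely many $\alpha$. Collecting terms gives an expansion $f=\sum c_\psi e^{-\psi}$, every subseries of which belongs to $\K(Q)$. We call \eqref{rep} \textbf{reduced} if no $\alpha\in\supp F$ contributes to a coefficient $c_\psi=0$. This is achieved by deleting terms from $F$. In the next lemma, $\omega(f)$ stands for the absolute value of an exponent of maximal order of growth.

\begin{lemma}
\label{normal}
If the expansion of \eqref{rep} is nonzero, with first term $ce^{\phi_0}$, then
$$f=ce^{\phi_0}\big(1+G(e^{-\phi_1},\dots,e^{-\phi_l})\big),$$
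where $G\in\A$, $G(0)=0$, $\phi_1,\dots,\phi_l\in Q^{>0}$ and $\phi_0,\dots,\phi_l\preceq\omega(f)$. In particular, $f\sim ce^{\phi_0}$, the expansion is determined by the germ, and $\K(Q)$ is a field.
\end{lemma}

\begin{proof}
Take \eqref{rep} reduced. Let $\alpha^1,\dots,\alpha^p$ be the minimal elements of $\supp F$, and split $F=\sum_jX^{\alpha^j}F_j$ by assigning each $\alpha\in\supp F$ to one $\alpha^j\le\alpha$. For such $\alpha$, the germ $(\alpha-\alpha^j)\cdot\psi$ is a difference of two indices of the expansion, so it is $\preceq\omega(f)$. As all $\psi_i$ are positive, $X_i$ does not occur in $F_j$ if $\psi_i\succ\omega(f)$.

The germs $n_j:=e^{\phi-\alpha^j\cdot\psi}$ are monomials of $f$, and the largest is $e^{\phi_0}$. Factor it out, and introduce a new variable for each quotient $n_je^{-\phi_0}\ne1$. The constant term of the resulting series is $c$.
\end{proof}

For $N\ge1$, define
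$$\U^N_0:=\RR\ell_N,\qquad \K^N_n:=\K(\U^N_n),\qquad \U^N_{n+1}:=\RR\ell_N+(\K^N_n)^\infty,$$
where $(\K_n^N)^\infty$ is the space of those germs in $\K^N_n$ all of whose monomials are unbounded. By induction, the nonzero elements of $\U^N_n$ are $\succeq\ell_N$ and those of $(\K^N_n)^\infty$ are $\succ\ell_N$. Since $\ell_N=e^{\ell_{N+1}}$, induction also gives $\U^N_n\subseteq\U^N_{n+1}$ and $\U^N_n\subseteq\U^{N+1}_{n+1}$.

\begin{prop}
\label{structure}
We have $\H=\bigcup_{N,n}\K^N_n$, and $\U=\bigcup_{N,n}\U^N_n$ is the space of purely infinite germs. Every $u\in\I$ satisfies $u\succ\ell_N$ for all large $N$.
\end{prop}

\begin{proof}
The union $\K$ of the $\K^N_n$ is a field containing $x=e^{\ell_1}$, and its purely infinite elements are those of $\bigcup\U^N_n$. It is closed under $\log$ by Lemma \ref{normal}. It is closed under $\exp$, because each of its elements is a sum of a purely infinite germ, a constant and a germ with limit $0$.

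Restricted analytic functions preserve $\K$, by Taylor expansion at the limit of their arguments. For the other primitives, write each nonzero argument as $cm(1+\delta)$, with a monomial $m\preceq1$ and $\delta\to0$, and expand $(1+\delta)^\alpha$ binomially. The resulting series converges, since $\sum_j|\binom\alpha j|\rho^j\le(1-\rho)^{-\alpha}$ for $0<\rho<1$. Hence $\K=\H$ by Fact \ref{terms}. The last claim follows from Lemma \ref{normal}.
\end{proof}

For $T\in\I$ we set $\H_T:=\set{u\in\H:\ \omega(u)\preceq T}$.

\begin{lemma}
\label{HT}
The set $\H_T$ is a field, and it contains every $\psi\in\U$ with $\log|\psi|\preceq T$. If $u,v\in\H_T$, then $\log u\in\H_T$ provided $u>0$, and $du/dv\in\H_T$ provided $v$ is not constant.
\end{lemma}

\begin{proof}
The monomials $m$ of a purely infinite $\psi$ satisfy $1\prec m\preceq\psi$, so $\omega(\psi)\preceq\log|\psi|$. With Lemma \ref{normal}, this proves all claims but the last.

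Fix $N$ and set $\partial:=d/d\ell_N$. It suffices to show, by induction on $n$, that $\partial u\in\H_T$ for $u\in\K^N_n\cap\H_T$. Differentiating the formula in Lemma \ref{normal} termwise reduces this to $\partial\phi\in\H_T$, for $\phi\in\U^N_n$ with $\phi\preceq T$. Such a $\phi$ is a multiple of $\ell_N$ plus, if $n>0$, a purely infinite element of $\K^N_{n-1}\cap\H_T$. So the inductive hypothesis applies.
\end{proof}

\section{Germs of low rate continue to strips}
\label{strips}

We call $T\in\I$ a \textbf{chart} if $T\in\H_T$. By Lemma \ref{HT}, every positive germ in $\U$ is a chart, and so is $\log g$ for every coordinate $g$. When a chart $T$ is fixed, we write $\hat u$ for $u\circ T^{-1}$ and for its continuation, as a function of $t=\tau+i\theta$. A \textbf{half-strip} is a set $\{\tau>\tau_0,\ |\theta|<\theta_0\}$. We increase $\tau_0$ whenever needed.

\begin{prop}
\label{strip_prop}
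Let $T$ be a chart, $u\in\H_T$ nonzero and $\rho:=\lim\log|u|/T\in\RR$. For every $\theta_0$, the germ $\hat u$ has a definable continuation to a half-strip $\{\tau>\tau_0,\ |\theta|<\theta_0\}$. Moreover,
$$\hat u(\tau+s)/\hat u(\tau)\to e^{\rho s}\qquad\text{as }\tau\to+\infty,$$
uniformly for $s$ in compact subsets of $\CC$.
\end{prop}

\begin{proof}
Choose $N$ such that $T$ and $u$ lie in some $\K^N_n$, and regard all germs as functions of $y:=\ell_N$, with derivation $\partial$. For $S\in\I$ with $S\succeq y$, the germ $\delta_S:=1/\partial S$ is bounded. We prove the following for all such $S$.
\begin{itemize}
\item[(a)$_n$] If $\phi\in\U^N_n$ and $\phi\preceq S$, then $\phi(y+s\delta_S)-\phi(y)\to s\lim\phi/S$.
\item[(b)$_n$] If $0\ne v\in\K^N_n\cap\H_S$, then $v(y+s\delta_S)/v(y)\to\exp(s\lim\log|v|/S)$.
\end{itemize}
This is meant as follows: on each disc $|s|<R$, the left-hand side continues holomorphically for all large $y$, definably in $(y,s)$, and it converges uniformly as $y\to+\infty$.

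Statement (a)$_0$ is L'H\^opital's rule. To deduce (b)$_n$ from (a)$_n$, write $v$ as in Lemma \ref{normal}. For $i\ge1$, the functions $\phi_i(y+s\delta_S)$ have bounded imaginary parts, and their real parts tend to $+\infty$. So the series $G$ converges there and tends to $0$, and (a)$_n$ applied to $\phi_0$ gives the limit. Definability holds because $\exp$ is definable on horizontal strips and $G$ is definable on small polysectors of bounded opening. For generalized series, the latter is \cite[Theorem 5]{PS}.

To deduce (a)$_{n+1}$ from (b)$_n$, we may assume by (a)$_0$ that $0\ne\phi\in(\K^N_n)^\infty$. Set $S_1:=\log|\phi|\succeq y$. Then $\phi\in\H_{S_1}$, so $\phi(y+s\delta_{S_1})/\phi(y)\to e^s$. Differentiating in $s$ gives
$$\partial\phi(y+s\delta_{S_1})/\partial\phi(y)\to e^s.$$
Now $\delta_S/\delta_{S_1}=\partial\phi/(\phi\,\partial S)\to0$, because $\phi\preceq S$ and $\phi$ is unbounded. Hence $\partial\phi(y+s\delta_S)/\partial\phi(y)\to1$. Integrating, and using $\delta_S\partial\phi\to\lim\phi/S$, we get (a)$_{n+1}$.

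Finally, $T\succ y$, and $T$ is the sum of a purely infinite germ $\phi\sim T$, a constant and a germ in $\H_T$ with limit $0$. By (a) and (b),
$$T(y+s\delta_T)-T(y)\to s.$$
By Rouch\'e's theorem, the left-hand side has, on any given disc and for large $y$, a holomorphic and definable inverse $\sigma_y(s)=s+o(1)$. With $\tau=T(y)$ we obtain $\hat u(\tau+s)=u(y+\sigma_y(s)\delta_T)$, and (b) gives the limit. These continuations to discs with real centres agree on overlaps, by the identity theorem.
\end{proof}

Let $\Lambda$ be holomorphic on a half-strip $|\theta|<\theta_0$, and real and infinitely increasing on the real axis. We call $\Lambda$ \textbf{nearly affine} if
$$\Lambda'(\tau+s)/\Lambda'(\tau)\to1\qquad\text{as }\tau\to+\infty,$$
uniformly for bounded $s$ with $|\im s|<\theta_0$.

\begin{cor}
\label{affine_cor}
Let $T$ be a chart, and let $u\in\I\cap\H_T$ satisfy $\log u\prec T$. Then $\hat u$ is nearly affine on half-strips of every width.
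\end{cor}

\begin{proof}
The germ $v:=du/dT$ lies in $\H_T$. We have $v\le u$ since $\log u\prec T$, and $v\ge T^{-2}$ since $u$ is unbounded. So Proposition \ref{strip_prop} applies to $v$ with $\rho=0$.
\end{proof}

\begin{lemma}
\label{image}
Let $\Lambda$ be nearly affine on $|\theta|<\theta_0$, and set $k:=\Lambda'\circ\Lambda^{-1}$ on the real axis. Then $\Lambda$ is injective for large $\tau$, and uniformly in $\theta$,
\begin{equation}
\label{taylor}
\Lambda(\tau+i\theta)=\Lambda(\tau)+i\theta\Lambda'(\tau)(1+o(1)).
\end{equation}
For $0<\epsilon<\theta_1\le\theta_0$, the image of $|\theta|<\theta_1$ lies, for large real parts, between the two domains $|\im\zeta|<(\theta_1\pm\epsilon)k(\re\zeta)$.
\end{lemma}

\begin{proof}
For large $\tau$ we have $\re\Lambda'>0$ on a convex set, which implies injectivity. Integration gives \eqref{taylor} and, more generally,
$$(\Lambda(\tau+s)-\Lambda(\tau))/\Lambda'(\tau)=s+o(1).$$
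Thus $\re\Lambda(\tau+i\theta)=\Lambda(\tau+o(1))$, and $k$ has the value $(1+o(1))\Lambda'(\tau)$ at this point. This gives the upper inclusion. For the lower one, let $\zeta=\Lambda(\tau)+i\theta\Lambda'(\tau)$ with $|\theta|<\theta_1-\epsilon$. By Rouch\'e's theorem, $\Lambda(\tau+s)=\zeta$ has a solution with $|s-i\theta|<\epsilon/2$.
\end{proof}

\section{Half-planes}
\label{halfplanes}

Let $g$ be a coordinate. We use the chart $T:=\log g$, so that $w=e^t$ and $H_g$ is the half-strip $|\theta|<\pi/2$. We also regard $\hat u$ as a function of $w$; a prime still denotes $d/dt$. Every $\psi\in\U$ with $\psi\preceq g$ lies in $\H_T$, and hence continues to $H_g$. The next lemma says that the real parts keep their order up to the boundary.

\begin{lemma}
\label{key}
Let $\psi,\psi_1\in\U$ with $\psi>0$ and $\psi_1\prec\psi\prec g$. Then, on $H_g$,
$$\re\hat\psi\to+\infty,\qquad \re\hat\psi_1=o(\re\hat\psi),\qquad \hat\psi/w\to0,\qquad d\hat\psi/dw\to0.$$
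\end{lemma}

\begin{proof}
Set $M:=\log(g/\psi)\in\I\cap\H_T$. As $M\le T$, the function $\hat M$ is nearly affine, and $\hat M'(\tau)$ is positive with limit in $[0,1]$. We have $\hat\psi=we^{-\hat M}$, which gives the last two claims.

By symmetry, let $0\le\theta<\pi/2$. By \eqref{taylor}, we have $|\hat\psi(\tau+i\theta)|\sim\hat\psi(\tau)$ and
$$\frac\pi2-\arg\hat\psi(\tau+i\theta)=\Big(\frac\pi2-\theta\Big)+\theta\hat M'(\tau)(1+o(1)).$$
For large $\tau$ this number lies in $(0,2]$, so it is comparable to its sine. Setting $q(\tau):=e^{-\tau}\hat\psi(\tau)$, we obtain, uniformly in $\theta$,
$$\re\hat\psi(\tau+i\theta)\asymp e^\tau\Big[\Big(\frac\pi2-\theta\Big)q(\tau)+\theta\,|q'(\tau)|\Big].$$
Since $e^{-\tau}\prec q\prec1$, L'H\^opital's rule gives $e^{-\tau}\prec q'$, and so $\re\hat\psi\to+\infty$. For the second claim we may assume $\psi_1>0$. The corresponding germ $q_1$ satisfies $q_1\prec q\prec1$, hence $q_1'\prec q'$, and the claim follows.
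\end{proof}

Let $g_1$ be another coordinate. We write $H_g\subseteq H_{g_1}$ if
$$g_1=ag+d\qquad\text{with real } a\ge0\text{ and } 0\le d\prec g.$$
Any two half-planes are comparable in this sense. If $H_g\subseteq H_{g_1}$ then, by Lemma \ref{key}, the map $\hat g_1=aw+\hat d$ has positive real part and tends to $\infty$. So, given $R_1$, it maps some $\Pi(R)$ into $\Pi(R_1)$. Composing with it \textbf{restricts} continuations from $H_{g_1}$ to $H_g$, and this preserves bounds and limits.

\begin{prop}
\label{subcritical}
Let $f\in\H$ have first term $ce^\phi$, and assume $\omega(f)\prec g$. Then $f$ continues to $H_g$, and $\hat f=ce^{\hat\phi}(1+o(1))$ there. If $f$ is bounded, then so is $\hat f$.
\end{prop}

\begin{proof}
In Lemma \ref{normal}, we have $\re\hat\phi_i\to+\infty$ for $i\ge1$, by Lemma \ref{key}. If $f$ is bounded, then $\phi=0$ or $\re\hat\phi\to-\infty$.
\end{proof}

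We now place the half-planes in $\LL$. Let $g\succeq\log x$. By Corollary \ref{affine_cor}, $\hat\ell_2$ is nearly affine, and $\lim\hat\ell_2'\le1$. By Lemma \ref{image}, it is injective on a half-strip $|\theta|<2$, where $|\im\hat\ell_2|<\pi$. So $Z:=\hat\ell_1=\exp\hat\ell_2$ is injective there as well. For $\theta_1\le2$, we define $\frS_g(\theta_1)$ as the image of $|\theta|<\theta_1$ under $\Log^{-1}\circ Z$, and we identify $H_g$ with $\frS_g(\pi/2)$.

\begin{prop}
\label{real_prop}
Either $H_{\log x-C}\subseteq H_g$ for some $C\in\RR$, or $H_g$ is a definable real domain $\frU_h$. If $\log g\succ\log\log x$, then $h\sim\frac\pi2\, g/(xg')$.
\end{prop}

\begin{proof}
If the first alternative fails, then $\log x=ag+d$ with $a\ge0$, $d\in\I$ and $d\prec g$. So $\re Z\to+\infty$ on the closed half-strip $|\theta|\le\pi/2$, by Lemma \ref{key}. The curve $\tau\mapsto Z(\tau+i\pi/2)$ is definable. Hence it is eventually of the form $\log r+ih(r)$, with $h\in\H^{>0}$.

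For large $r$, the line $\re\zeta=\log r$ meets the boundary of the image of the half-strip only in the two points $\log r\pm ih(r)$. The segment between them contains a real point, so it lies in the image. The two outer rays do not meet the image, because the image meets the line in a bounded set. So $H_g=\frU_h$.

If $\log g\succ\log\log x$, then $Z$ is nearly affine, and Lemma \ref{image} gives $h\sim\frac\pi2\,d\log x/d\log g$.
\end{proof}

\begin{rmk}
Let $\R=\Ranexp$ and $\level(g)\ge0$. The formula for $h$ shows that $h/\log x$ has level $\level(g)-1$, so $H_g$ has angular level $\level(g)$. Thus, if $\eh(f)\ge1$, the domains in Theorem \ref{sharp_thm} are among the $(\eh(f)-1)$-domains of \cite{KS}. We do not use this below.
\end{rmk}

\section{Bounded germs continue to their critical half-plane}
\label{bounded}

We use the following observation twice. Let $W\subseteq\U$ be a space of finite dimension, let $\chi\in W$ be positive, and set $W_0:=\{\zeta\in W:\ \zeta\prec\chi\}$. The convex hull of finitely many positive germs $\succeq\chi$ in $W$ is compact and disjoint from $W_0$. Hence:
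\begin{itemize}
\item[$(\ast)$] some linear form on $W$ vanishes on $W_0$ and is positive on all these germs.
\end{itemize}
Also, by Lemma \ref{normal}, every bounded $f\in\H$ has a reduced representation
\begin{equation}
\label{bounded_rep}
f-f(+\infty)=F(e^{-\psi_1},\dots,e^{-\psi_k}),\qquad F(0)=0,\quad 0<\psi_i\preceq\omega(f).
\end{equation}

\begin{lemma}
\label{pair_lemma}
Let $E$ be the set of exponents of finitely many bounded germs, not all constant. Then $E$ has a critical pair.
\end{lemma}

\begin{proof}
By \eqref{bounded_rep}, $E$ lies in the cone generated by finitely many $\psi_i\in\U^{>0}$. Choose $\omega$ and $\chi$ as in Section \ref{statements}. Every $\psi\in E$ is then $a\omega+b\chi+o(\chi)$ with $a\ge0$. We have $b\ge0$ if $a=0$, and $a>0$ for some $\psi$.

Let $W$ be spanned by $\chi$ and the $\psi_i$. Take $L$ as in $(\ast)$, positive on $\chi$ and on the $\psi_i\succeq\chi$. Then $0\le L(\psi)=aL(\omega)+bL(\chi)$, so $b^*:=\inf_{a>0}b/a$ is finite. The pair $(\omega+b^*\chi,\chi)$ is critical.
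\end{proof}

\begin{prop}
\label{inside}
Let $f\in\H$ be bounded, and assume that $(\gamma,\chi)$ controls $E(f)$. Then there is $\eta\in\U^{>0}$ with $\eta\prec\chi$ such that $f$ has a continuation to $H_{\gamma-\eta}$ with limit $f(+\infty)$.
\end{prop}

\begin{proof}
Take \eqref{bounded_rep}, with $F=\sum c_\alpha X^\alpha$. Let $W$ be spanned by $\gamma$, $\chi$ and the $\psi_i$, and fix a norm on $W$. Set $J:=\{i:\ \psi_i\succeq\chi\}$, and take $L$ as in $(\ast)$, positive on the $\psi_i$ with $i\in J$. For $\alpha\in\supp F$, the germ $\alpha\cdot\psi$ is an exponent of $f$. Therefore
$$\sum_{i\in J}\alpha_i\psi_i=a\gamma+b\chi+\zeta\qquad\text{with } a,b\ge0\text{ and }\zeta\in W_0.$$
Applying $L$ gives the first, and hence the second, of the estimates
$$\sum_{i\in J}\alpha_i\le C(a+b),\qquad\|\zeta\|\le C(a+b),$$
where $C$ does not depend on $\alpha$.

Set $\eta:=\lm(\chi)/\ell_N$, with $N$ so large that $\eta\succ1$ and $\eta$ dominates every element of $W_0$. Set $g:=\gamma-\eta$. Then
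$$\alpha\cdot\psi=ag+a\eta+b\chi+\zeta+\sum_{i\notin J}\alpha_i\psi_i.$$
All these germs continue to one set $\Pi(R)$, as they lie in a space of finite dimension. Apply Lemma \ref{key} to $\chi$, $\eta$ and a basis of $W_0$. For large $R$ and all $\alpha\in\supp F$, we get
$$\re\widehat{\alpha\cdot\psi}\ \ge\ \frac{a+b}2\re\hat\eta+\sum_{i\notin J}\alpha_i\re\hat\psi_i\ \ge\ \mu(w)\sum_i\alpha_i,$$
where $\mu(w)\to+\infty$ is independent of $\alpha$. So $\sum c_\alpha\exp(-\widehat{\alpha\cdot\psi})$ converges uniformly on $\Pi(R)$, for large $R$. It tends to $0$, by dominated convergence.
\end{proof}

The converse rests on the Phragm\'en--Lindel\"of principle.

\begin{lemma}
\label{PL}
Let $u\in\H$ be nonzero, with a bounded continuation to $H_g$. Then $a:=\lim(-\log|u|)/g$ is finite, and the germ $e^{ag}u$ is bounded.
\end{lemma}

\begin{proof}
Let $|\hat u|\le B$ on $\Pi(R)$. We may assume $a>0$; let $0<a'<a$. The function $e^{a'w}\hat u(w)$ is of exponential type. It is bounded on the real ray and near the boundary of $\Pi(R)$. By the Phragm\'en--Lindel\"of principle for quadrants, it is bounded on $\Pi(R)$. By the maximum principle,
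$$|e^{a'w}\hat u(w)|\le Be^{a'R}.$$
Now let $a'\to a$. If $a=\infty$, this gives $\hat u(w)=0$ for $\re w>R$, which is impossible. Otherwise it gives the claim.
\end{proof}

\begin{prop}
\label{outside}
Let $f\in\H$ be bounded, let $(\gamma,\chi)$ be critical for $E(f)$, and set $g:=\gamma+\epsilon\chi$ with $\epsilon>0$. Then neither $f$ nor $df/dg$ has a bounded continuation to $H_{g-1}$.
\end{prop}

\begin{proof}
Let $\psi_0=a_0\gamma+b_0\chi+o(\chi)$ be the least exponent of $f$ with $b_0<\epsilon a_0/2$. It exists because the pair is critical and $E(f)$ is well ordered, and $a_0>0$. Write $f=f_1+f_2$, where $f_1$ consists of the terms preceding $e^{-\psi_0}$. Choose $\sigma$ with $b_0/a_0<\sigma<\epsilon/2$, and set $g_1:=\gamma+\sigma\chi$.

The pair $(\gamma+\epsilon\chi/2,\chi)$ controls $E(f_1)$. By Proposition \ref{inside} and restriction, $f_1$ has a bounded continuation to $H_{g_1+1}$. By Cauchy's estimate, $df_1/dg_1$ has one to $H_{g_1}$. Moreover, $H_{g_1}\subseteq H_{g-1}$, and $dg/dg_1$ is bounded on $H_{g_1}$ by Lemma \ref{key}.

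So if the proposition fails, then $u=f_2$ or $u=df_2/dg_1$ has a bounded continuation to $H_{g_1}$. In both cases $u\asymp e^{-\psi_0}$, since $d\log|f_2|/dg_1\to-a_0$. Hence $(-\log|u|)/g_1\to a_0$, while
$$e^{a_0g_1}u\asymp\exp\big((\sigma a_0-b_0+o(1))\chi\big)$$
is unbounded. This contradicts Lemma \ref{PL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max_thm}]
Passing to $1/f$ if necessary, we assume that $f$ is bounded, with limit $c$. Part (1) is Proposition \ref{inside}.

For part (2), set $g:=\gamma+\epsilon\chi$. Suppose that $f\circ g^{-1}$ has a meromorphic continuation $\Phi$ to $\Pi(R)$ that omits three values. Let $X(w)$ be the continuation of $\chi\circ g^{-1}$. For $0<\sigma\le2\epsilon$, set
$$\Omega_\sigma:=\set{w\in\Pi(R):\ \re w>\sigma\re X(w)}.$$
Let $R$ be large. Since $dX/dw\to0$, horizontal rays going right from points of $\Omega_\sigma$ stay in $\Omega_\sigma$. Since $X/w\to0$, this set contains the far part of the sector $|\arg w|<\pi/4$. So it is connected.

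The map $w-2\epsilon X(w)$ continues $(\gamma-\epsilon\chi)\circ g^{-1}$. On $\Omega_{2\epsilon}$ it has positive real part and tends to $\infty$. By part (1) and the identity theorem, $\Phi\to c$ on $\Omega_{2\epsilon}$.

We claim that $\Phi\to c$ on the larger set $\Omega_{\epsilon/2}$. Let $w_n\to\infty$ in this set. Then $d_n:=\re w_n>\frac\epsilon2\re X(w_n)$ tends to $+\infty$. Put
$$\Phi_n(s):=\Phi(i\im w_n+d_ns)\qquad\text{for }\re s>R/d_n.$$
By Montel's theorem, these functions form a normal family on $\re s>0$. For $s\in[5,6]$, the point $w=i\im w_n+d_ns$ satisfies
$$2\epsilon\re X(w)\le2\epsilon\re X(w_n)+o(d_n)\le(4+o(1))d_n,$$
so it lies in $\Omega_{2\epsilon}$ for large $n$. Hence $\Phi_n\to c$ on $[5,6]$, and every limit function of the family equals $c$. In particular $\Phi(w_n)=\Phi_n(1)\to c$, which proves the claim.

Finally, let $X_1$ be the continuation of $\chi$ to $H_{\gamma+\epsilon\chi/2}$. Restriction to this half-plane is composition with $G(w):=w+\frac\epsilon2X_1(w)$. We have $X\circ G=X_1$ by the identity theorem, so $G$ takes its values in $\Omega_{\epsilon/2}$. Thus $f$ has a bounded continuation to $H_{\gamma+\epsilon\chi/2}$, contrary to Proposition \ref{outside}.
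\end{proof}

\section{Infinitely increasing germs are injective and angle-positive}
\label{increasing}

We fix $f\in\I$ and set $\psi:=\log\lm(f)\in\U^{>0}$. Thus $\psi\in E(1/f)$ and $d\log f=(1+f^\sharp)\,d\psi$.

\begin{lemma}
\label{loglog}
Let $g\succeq\psi$ be a coordinate, and assume that $f^\sharp$ has a continuation to $H_g$ with limit $0$. Then, in the chart $T=\log g$, the germ $\log\log f$ has a nearly affine continuation $\Lambda$ to a half-strip $|\theta|<\pi/2$, and $\lim\Lambda'(\tau)\le1$.
\end{lemma}

\begin{proof}
By Corollary \ref{affine_cor}, the continuation $\Lambda_0$ of $\log\psi$ is nearly affine, and $\lim\Lambda_0'\le1$. We have $\hat\psi=e^{\Lambda_0}$. So, uniformly in $\theta$,
$$|\hat\psi(\tau+i\theta)|\sim\hat\psi(\tau)\qquad\text{and}\qquad\hat\psi'(\tau+i\theta)=O(\hat\psi(\tau)).$$
Let $L$ be the primitive of $(1+\widehat{f^\sharp})\hat\psi'$ that continues $\log f$. On the real axis, $L-\hat\psi$ is bounded. Integrating $\widehat{f^\sharp}\hat\psi'$ vertically shows that $L=\hat\psi\,(1+o(1))$ on the half-strip. So $\Lambda:=\Lambda_0+\log(L/\hat\psi)$ continues $\log\log f$, and
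$$\Lambda'=L'/L=\Lambda_0'\,(1+o(1)).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp_thm}]
By Lemma \ref{HT}, we have $\omega(1/f)=\omega(f)$ and $\omega(f^\sharp)\preceq\omega(f)$. So $\gamma\asymp\omega(f)$.

(1) Apply Proposition \ref{inside} to $1/f$ and to $f^\sharp$, and let $\eta$ be the larger of the two germs obtained. Let $H_g\subseteq H_{\gamma-\eta}$. Then $g\succeq\psi$, and both $1/f$ and $f^\sharp$ have limit $0$ on $H_g$. Take $\Lambda$ from Lemma \ref{loglog}, and set $\f:=\Log^{-1}\circ\exp\circ\Lambda$.

By Lemma \ref{image}, $\Lambda$ is injective, $\im\Lambda$ has the sign of $\theta$, and $|\im\Lambda|<\pi$. Hence $\f$ is injective, and $\arg\f=|e^\Lambda|\sin(\im\Lambda)$ has the sign of $\theta$. As $\exp(-e^\Lambda)$ continues $1/f$, we have $|\f|\to\infty$.

(2) Since $g\succeq\log f$, the monomial $g^*$ is a coordinate with $g^*\succeq\log x$. Let $\Lambda^*$ be the continuation of $\ell_2$ in the chart $\log g^*$. Let $k$ and $k^*$ be the functions attached to $\Lambda$ and $\Lambda^*$ in Lemma \ref{image}. Then
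$$k\circ\ell_2\circ f=\frac{d(\ell_2\circ f)}{d\log g}\qquad\text{and}\qquad k^*\circ\ell_2\circ f=\frac{d(\ell_2\circ f)}{d\log(g^*\circ f)}.$$
Since $g^*\circ f\asymp g$, L'H\^opital's rule gives $k\sim k^*$. By Lemma \ref{image}, the image of $|\im t|<\theta$ under $\Lambda$ lies, for large real parts, between the images of $|\im t|<\theta\pm\epsilon$ under $\Lambda^*$. Now apply $\Log^{-1}\circ\exp$.

(3) Set $g:=\gamma+\epsilon\chi$, and suppose that $\f:H_g\into\LL$ is an injective, half-bounded continuation of $f$. Then $1/f$ has a bounded continuation to $H_g$. By Proposition \ref{outside}, $(\gamma,\chi)$ is not critical for $E(1/f)$, so it is critical for $E(f^\sharp)$.

Set $p:=\log(1+f^\sharp)$. Each exponent of $p$ is a sum of exponents of $f^\sharp$, and conversely. So $(\gamma,\chi)$ is critical for $E(p)$ as well. With $v:=d\psi/dg$, we have
\begin{equation}
\label{koebe}
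\frac{dp}{dg}=\frac{d^2\log f/dg^2}{d\log f/dg}-\frac{d\log v}{dg}.
\end{equation}
The function $\Log\f$ is univalent on $\Pi(R)$. By Bieberbach's inequality $|a_2|\le2$ \cite[Chapter 2]{Du}, applied on discs of radius $1$, the first term on the right of \eqref{koebe} has a continuation to $H_{g-1}$ bounded by $4$. Next, $v\in\H_{\log g}$, because $\psi\preceq g$. So $\hat v'/\hat v$ is bounded on half-strips, by Proposition \ref{strip_prop}, and the second term continues as $O(1/w)$. Hence $dp/dg$ has a bounded continuation to $H_{g-1}$, contrary to Proposition \ref{outside}.
\end{proof}

\section{A largest domain need not exist}
\label{margin}

We first record what the monomials do say inside the margin.

\begin{prop}
\label{monomials}
Let $f$ be definable in $\Ranexp$, and let $g$ be a coordinate. If $f$ has a bounded continuation to $H_g$, then so does each of its monomials. The converse holds if the limits $\lim\psi/g$, for $\psi\in E(f)$, take only finitely many values.
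\end{prop}

\begin{proof}
Under either hypothesis, $f$ is bounded and $\omega(f)\preceq g$, by Theorem \ref{max_thm} or by Lemma \ref{PL}. Let $f_a$ be the sum of the terms $c_\psi e^{-\psi}$ of $f$ with $\lim\psi/g=a$. By \eqref{bounded_rep}, the $a$ with $f_a\ne0$ lie in a finitely generated submonoid of $[0,\infty)$, so they form an increasing sequence.

The germ $e^{ag}f_a$ has rate $\prec g$. Suppose that some $u\asymp f_a$ has a bounded continuation to $H_g$. Then $e^{ag}f_a$ is bounded, by Lemma \ref{PL}. By Proposition \ref{subcritical}, $f_a$ and all its monomials then have bounded continuations to $H_g$. The first claim follows by induction on $a$, with $u=f-\sum_{a'<a}f_{a'}$. The converse follows with $u=\lm(f_a)$.
\end{proof}

The germ $f_1$ below shows that the converse fails in general. The germ $f_3$ is an instance of overconvergence, built from the classical remainders of the Pad\'e approximants to $\exp$.

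\begin{proof}[Proof of Theorem \ref{margin_thm}]
Fix an increasing function $\lambda:[0,\infty)\into[1,\infty)$ that tends to $\infty$ more slowly than every $\ell_N$. By Proposition \ref{structure}, each $s\in\I$ with $s\prec\log x$ satisfies
\begin{equation}
\label{slow}
\lambda(r)s(r)=o(\log r).
\end{equation}
We write $r=|z|$ below.

(1) Set $f_1:=x^{-1}\sum_{n\ge1}e^{-nx}=1/(x(e^x-1))$. Its exponents are the $nx+\log x$, so $(x,\log x)$ is critical. Its poles $2\pi im$ lie in $D_s$ for all large integers $m$.

(2) Choose $c_n$ with $0<c_n\le2^{-n}\inf_{\sigma\ge0}e^{\sigma(\lambda(\sigma)-n)}$, and set $f_2:=x^{-1}\sum_{n\ge1}c_ne^{-nx}$. This series converges for all $z\ne0$. If $s\prec\log x$ then, by \eqref{slow},
$$|f_2(z)|\le r^{-1}e^{s(r)\lambda(s(r))}\to0\qquad\text{on } D_s.$$
Otherwise $D_s$ contains some $H_{x+\epsilon\log x}$, and Theorem \ref{max_thm} excludes a bounded continuation.

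A largest definable real domain for $f_2$ would lie between $D_{\ell_2}$ and $D_{\log}$. So it would be $D_s$ for some $s\in\I$, and $s\prec\log x$. But $f_2$ is also bounded on the larger domain $D_{\sqrt{s\log}}$.

(3) For $n\ge1$, set $k_n:=2n\lceil\lambda(n)\rceil$, $p_n(\xi):=\xi^n(1-\xi)^n$ and
$$A_n(z):=\frac1{(2n)!}\int_0^1p_n(\xi)e^{-\xi z}\,d\xi=\sum_{j=n}^{2n}\frac{p_n^{(j)}(0)-p_n^{(j)}(1)e^{-z}}{(2n)!\,z^{j+1}}.$$
The coefficients on the right are at most $2^n$ in absolute value, and those with $j=2n$ are $\pm1$. So
$$f_3:=\sum_{n\ge1}A_n(x)e^{-k_nx}$$
is a convergent power series in $1/x$ and $e^{-x}$. No terms cancel, as $k_{n+1}\ge k_n+2$. Since $k_n/n\to\infty$, the pair $(x,\log x)$ is critical. For the same reason, the terms $\pm z^{-2n-1}e^{-k_nz}$ are unbounded whenever $\re z<0$.

By Rodrigues' formula for the Legendre polynomials, $|p_n^{(n)}|\le n!$ on $[0,1]$. Integrate by parts $n$ times and use $(2n)!/n!\ge n^n$. On $D_s$ this gives
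$$\big|A_n(z)e^{-k_nz}\big|\le(nr)^{-n}e^{5n\lambda(n)s(r)}.$$
Let $s\prec\log x$. By \eqref{slow} at the point $\max\{n,r\}$, we have $5\lambda(n)s(r)\le\frac12\log(nr)$ for all $n$, once $r$ is large. So the sum over $n$ is dominated by $\sum(nr)^{-n/2}$, and it is a bounded continuation of $f_3$ to $D_s$.
\end{proof}

\section{Definability of the continuations}
\label{definable}

Let $T\succ\ell_2$ be a chart, and set $h_T:=1/(xT')$. By Corollary \ref{affine_cor}, $Z:=\hat\ell_1$ is nearly affine on half-strips of every width. By Lemma \ref{image}, for $\theta_0\ge1$:
\begin{itemize}
\item[$(\ast\ast)$] the definable map $\Log^{-1}\circ Z$ takes a half-strip $|\theta|<\theta_0$ biholomorphically onto a domain between $\frU_{\theta_0h_T/2}$ and $\frU_{2\theta_0h_T}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{def_thm}]
Assume (3). If $\omega\preceq\ell_2$, use the chart $T=\ell_2$. The definable map $\log\circ\Log$ takes $\{r>a\}\subseteq\LL$ into the half-strip $\{\tau>\ell_2(a),\ |\theta|<\pi/2\}$, so (1) follows from Proposition \ref{strip_prop}. If $\omega\succ\ell_2$, use the chart $T=\omega$. Then $h\preceq h_T$, so (1) follows from Proposition \ref{strip_prop} and $(\ast\ast)$, with $\theta_0$ large. Clearly (1) implies (2).

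Assume that (2) holds and (3) fails. Shrinking $h$ if necessary, we have $\omega\succ\ell_2$ and $x\omega'h\in\I$. Write $f=f_0+f_1$, where $f_1\ne0$ consists of the terms with exponents $\asymp\omega$; then $\omega(f_0)\prec\omega$. Set $T:=\omega/\ell_N$. For large $N$, this is a monomial with
$$T\succ\sqrt\omega,\qquad T\succ\ell_2,\qquad T\succ\omega(f_0),\qquad h_T\sim\frac{\ell_N}{x\omega'}\prec h.$$
By $(\ast\ast)$, the continuation $\hat f$ to a half-strip $|\theta|<1$ is definable in the given o-minimal expansion. By Proposition \ref{strip_prop}, $\hat f_0$ is definable there too, and hence so is $\hat f_1$.

On the other hand, $e^T$ is a coordinate with $e^T\succ\omega$. By Proposition \ref{subcritical}, $\hat f_1=ce^{\hat\phi}(1+o(1))$ on the half-strip, where $c\ne0$, $\phi\in\U$ and $\phi\asymp\omega$. Since $\log|\phi|\prec T\prec\phi$, Corollary \ref{affine_cor} and \eqref{taylor} give
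$$\im\hat\phi(\tau+i/2)\sim\hat\phi'(\tau)/2\to\pm\infty.$$
So $\re\hat f_1(\tau+i/2)$ changes sign infinitely often, which contradicts o-minimality.
\end{proof}

\begin{nrmk}
\label{correction}
The Definability Theorem in the arXiv version of \cite{KS} asserts that the continuation of $f\in\I$ is definable on every definable subdomain whose image has bounded argument. This fails for $f=x+e^{-x}$. For $h=x^{-1/2}$, the germ $\frU_h$ lies in every domain of angular level $0$, and its image has bounded argument. But $\omega(f)=x$ and $h\succ1/x$, so the continuation is not definable on $\frU_h$. The argument of $f$ does not control those of its smaller monomials, whereas the rate does.
\end{nrmk}

\begin{thebibliography}{99}

\bibitem{BM} V. Bagayoko and V. Mantova, \textit{Taylor expansions over generalised power series}, arXiv:2509.08473.

\bibitem{BMRW} N. Bhardwaj, R. McCulloch, N. Ramachandran and K. Woo, \textit{Integer-valued o-minimal functions}, arXiv:2404.10737.

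\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker, \textit{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. (2) \textbf{140} (1994), 183--205.

\bibitem{DM} L. van den Dries and C. Miller, \textit{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

\bibitem{DS98} L. van den Dries and P. Speissegger, \textit{The real field with convergent generalized power series}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4377--4421.

\bibitem{DS00} L. van den Dries and P. Speissegger, \textit{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. (3) \textbf{81} (2000), 513--565.

\bibitem{Du} P. Duren, \textit{Univalent functions}, Springer, 1983.

\bibitem{GKS} Z. Galal, T. Kaiser and P. Speissegger, \textit{Ilyashenko algebras based on transserial asymptotic expansions}, Adv. Math. \textbf{367} (2020); arXiv:1806.01732.

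\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \textit{Lectures on analytic differential equations}, Amer. Math. Soc., 2008.

\bibitem{KS} T. Kaiser and P. Speissegger, \textit{Analytic continuations of $\log$-$\exp$-analytic germs}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5203--5246; arXiv:1708.04496.

\bibitem{PS} A. Padgett and P. Speissegger, \textit{Definability of complex functions in o-minimal structures}, arXiv:2506.15119.

\bibitem{RS} J.-P. Rolin and T. Servi, \textit{Quantifier elimination and rectilinearization theorem for generalized quasianalytic algebras}, Proc. London Math. Soc. (3) \textbf{110} (2015); arXiv:1303.3724.

\bibitem{RSS} J.-P. Rolin, T. Servi and P. Speissegger, \textit{Transasymptotic expansions of o-minimal germs}, arXiv:2402.12073.

\bibitem{Sp} P. Speissegger, \textit{Hilbert's 16th problem and o-minimality}, arXiv:2612.38233.

\bibitem{W} A. J. Wilkie, \textit{Complex continuations of $\Ranexp$-definable unary functions with a diophantine application}, J. London Math. Soc. (2) \textbf{93} (2016), 547--566.

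\end{thebibliography}

\end{document}
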